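\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[The Nitsche bound for energy-minimal diffeomorphisms]{The Nitsche bound for energy-minimal diffeomorphisms between doubly connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 31A05; Secondary 30C55, 58E20}

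\begin{abstract}
Iwaniec, Koh, Kovalev and Onninen (Invent. Math., 2011) conjectured that an energy-minimal diffeomorphism maps a doubly connected domain of modulus $T$ onto one of modulus at least $\log\cosh T$. We disprove this for every $T$ and find the behaviour of the optimal bound at both ends of the range. For small $T$ it is comparable to $T^{-1/2}e^{-\pi^2/T}$. For large $T$ it differs from $\log\cosh T$ by an exponentially small amount, and this amount is $e^{-(2+o(1))T}$ if and only if Brennan's conjecture holds. The proofs start from the Hopf differential equation, which for radial mappings is the characteristic equation of the radial theory.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ and $\Omega_*$ be bounded doubly connected domains in $\C$. We write $\Mod\Omega=T$ if $\Omega$ is conformally equivalent to the annulus $\{1<|z|<e^T\}$, and we assume that $T$ is finite. A diffeomorphism $h$ of $\Omega$ onto $\Omega_*$ is \emph{energy-minimal} if
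\[
\mathscr E[h]=\int_\Omega\|Dh\|^2
\]
is finite and no other such diffeomorphism has smaller energy. Here $\|\cdot\|$ is the Hilbert--Schmidt norm. Our aim is to find out how thin the target of such a mapping can be. This is measured by the function
\[
\Phi(T)=\inf\Mod\Omega_*,
\]
where the infimum is taken over all pairs $\Omega,\Omega_*$ with $\Mod\Omega=T$ that admit an energy-minimal diffeomorphism.

When $\Omega_*$ is a circular annulus, Astala, Iwaniec and Martin \cite{AIM} showed that a minimizer exists exactly when
\begin{equation}\label{nitsche}
\Mod\Omega_*\ge\log\cosh\Mod\Omega .
\end{equation}
For circular targets the same inequality is necessary for the existence of any harmonic diffeomorphism. This was conjectured by Nitsche \cite{N} and proved by Iwaniec, Kovalev and Onninen \cite{IKO}; see \cite{DLLM,KLZ} for recent work on round annuli.

General targets were treated by Iwaniec, Koh, Kovalev and Onninen \cite{IKKO}, and targets on Riemann surfaces by Kalaj \cite{K1}. It is proved in \cite{IKKO} that a minimizer exists if $\Mod\Omega_*\ge\Mod\Omega$, and that
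\begin{equation}\label{old}
\Phi(T)\ge Te^{-\pi^2/(2T)}\Lambda\Big(\coth\frac{\pi^2}{2T}\Big),\qquad
\Lambda(x)=\frac{\log x-\log(1+\log x)}{2+\log x}.
\end{equation}
The same paper proposes the following sharp form of this estimate.

\begin{conjecture}[\cite{IKKO}]\label{conj}
If $\Omega$ and $\Omega_*$ admit an energy-minimal diffeomorphism, then \eqref{nitsche} holds. In other words, $\Phi(T)=\log\cosh T$.
\end{conjecture}

As far as we know, \eqref{old} has remained the best lower bound. Its right side is of order $Te^{-5\pi^2/(2T)}$ for small $T$, whereas $\log\cosh T\sim T^2/2$. For large $T$ it falls short of $\log\cosh T$ by about $T\log\log T/\log T$.

Our first result (Theorem~\ref{reverse}) is that Conjecture~\ref{conj} fails for every $T$, already for targets bounded by two analytic convex curves. The main result (Theorem~\ref{main}) closes both of the gaps just described. It gives
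\[
\Phi(T)\asymp T^{-1/2}e^{-\pi^2/T}\quad(T\to0),\qquad
\Phi(T)=T-\log2+o(1)\quad(T\to\infty),
\]
and it relates the size of the last error term to the integral means of univalent functions.

The proof of Lemma~\ref{minimal} follows Kalaj's paper \cite{K2} on $(\rho,n)$-harmonic mappings, which builds on the free Lagrangians of Iwaniec and Onninen \cite{IO1}. There the Euler--Lagrange equation of a radial mapping is reduced to a first integral, the characteristic equation. The ratio of normal to tangential stretching of its solution is then regarded as a function on the target, and is used as the coefficient in a pointwise inequality whose lower side can be integrated without knowing the competitor. In the plane neither step needs radial symmetry. From \eqref{char} we obtain a large family of minimizers, described by positive harmonic functions, and we optimize the modulus of the target over this family.

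\subsection{The characteristic equation}
The energy is invariant under conformal changes of the variable, so we replace $\Omega$ by the cylinder
\[
\A_T=\{\zeta=s+i\theta:\ 0<s<T,\ \theta\in\R/2\pi\Z\}.
\]
We may assume that $h$ preserves orientation. We use the following fact from \cite{IKKO}: \emph{an energy-minimal diffeomorphism $h\colon\A_T\to\Omega_*$ is harmonic, and $h_\zeta\overline{h_{\bar\zeta}}$ is a real constant.} Equivalently,
\begin{equation}\label{char}
h_s\perp h_\theta,\qquad |h_\theta|^2-|h_s|^2\equiv c .
\end{equation}
For radial mappings this is the characteristic equation of \cite{K2} with $n=2$ and $\rho\equiv1$.

Suppose that $c\le0$. The function $s\circ h^{-1}$ has Dirichlet integral $\int_{\A_T}|h_\theta|/|h_s|\le2\pi T$, and hence $\Mod\Omega_*\ge T$. Such mappings play no role in the study of $\Phi$. If $c>0$, a dilation of the target gives $c=1$. After replacing $\zeta$ by $T-\zeta$ if necessary, the end $s=0$ corresponds to the inner boundary of $\Omega_*$.

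Accordingly, a \emph{normalized solution} is an orientation preserving harmonic diffeomorphism of $\A_T$ onto a bounded domain $\Omega_*$ which satisfies \eqref{char} with $c=1$ and takes the end $s=0$ to the inner boundary.

\section{Solutions to the characteristic equation}

Let $h$ be a normalized solution. The function $g=2h_\zeta$ is holomorphic, $h_{\bar\zeta}=-1/(2\bar g)$, and $|g|>1$ because $J_h>0$. Thus
\begin{equation}\label{rep}
dh=\tfrac12\big(g\,d\zeta-\overline{g^{-1}d\zeta}\,\big),\qquad g=e^{\omega+i\varphi},\quad\omega>0,
\end{equation}
and
\begin{equation}\label{frame}
h_s=\sinh\omega\,e^{i\varphi},\qquad h_\theta=i\cosh\omega\,e^{i\varphi},\qquad J_h=\sinh\omega\cosh\omega .
\end{equation}
These are the Weierstrass formulas for the minimal annulus $(h,s)$; compare \cite{OS}. The radial mapping $\cosh s\,e^{i\theta}$, which gives equality in \eqref{nitsche}, has $g=e^\zeta$.

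Denote by $\av{\cdot}$ the mean value in $\theta$. The curves $\theta\mapsto h(s+i\theta)$ are positively oriented Jordan curves, so their tangents turn by $2\pi$. Hence $\av{\omega_s}=\av{\varphi_\theta}=1$, and
\begin{equation}\label{mean}
\av{\omega}=s+\mu\quad\text{for some constant }\mu\ge0 .
\end{equation}

The next lemma is contained in the work of Iwaniec and Onninen on Hopf differentials \cite{IO2}. We prove it by the argument of \cite{IO1,K2}.

\begin{lemma}\label{minimal}
Every normalized solution is energy-minimal.
\end{lemma}

\begin{proof}
Let $f\colon\A_T\to\Omega_*$ be a diffeomorphism. Write $h^{-1}\circ f=S+i\Theta$ and $\sigma=\tanh(\omega\circ h^{-1}\circ f)$. By \eqref{frame}, $(1-\sigma^2)|f_\theta|^2\ge\Theta_\theta^2$. Therefore
\[
\|Df\|^2\ge2\sigma|f_s||f_\theta|+(1-\sigma^2)|f_\theta|^2\ge2\sigma|J_f|+\Theta_\theta^2 .
\]
Since $\av{\Theta_\theta}=\pm1$, integration gives
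\[
\mathscr E[f]\ge2\int_{\Omega_*}\tanh(\omega\circ h^{-1})+2\pi T .
\]
The right side is finite and independent of $f$, and equality holds for $f=h$.
\end{proof}

So $\Phi(T)$ is the infimum of $\Mod h(\A_T)$ over normalized solutions.

\begin{lemma}\label{moduli}
Let $h$ be a normalized solution and $\Sigma=\{s_1<s<s_2\}\subset\A_T$. If $u$ is a Lipschitz function on $\Sigma$ whose values on the two boundary circles are constants differing by $d$, then
\begin{equation}\label{cap}
\frac{2\pi d^2}{\Mod h(\Sigma)}\le\int_\Sigma\coth\omega\,|\nabla u|^2 .
\end{equation}
Moreover,
\begin{equation}\label{two}
\int_{s_1}^{s_2}\frac{ds}{\av{\coth\omega}}\le\Mod h(\Sigma)\le\int_{s_1}^{s_2}\av{\tanh\omega}\,ds .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{frame}, the Dirichlet integral of $u\circ h^{-1}$ is $\int_\Sigma(\coth\omega\,u_s^2+\tanh\omega\,u_\theta^2)$. Dirichlet's principle gives \eqref{cap}. The choice $u=u(s)$ with $u'=1/\av{\coth\omega}$ gives the first part of \eqref{two}. A multivalued function with period $2\pi$ on a ring of modulus $M$ has Dirichlet integral at least $2\pi M$. Applied to $\theta\circ h^{-1}$, this gives the second part.
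\end{proof}

\begin{lemma}\label{inj}
Let $g$ be holomorphic near $\overline{\A_T}$, with $|g|>1$ in $\A_T$ and $g(\zeta+i\pi)=-g(\zeta)$. Then \eqref{rep} defines a single valued mapping $h$. If $\varphi_\theta>0$ and $\av{\varphi_\theta}=1$ on a circle $s=\mathrm{const}$, then $h$ maps this circle injectively onto a positively oriented convex curve. If these two conditions hold on $s=0$ and $h$ is injective on $s=T$, then $h$ is a normalized solution.
\end{lemma}

\begin{proof}
The periods of $g\,d\zeta$ and $g^{-1}d\zeta$ vanish by the symmetry of $g$. A regular closed curve whose tangent turns strictly monotonically through $2\pi$ is simple and convex. For the last assertion, recall that $J_h>0$ in $\A_T$. A point off the two boundary curves therefore has as many preimages as the winding number of the outer curve minus that of the inner one. This number is at most one. Since $h$ is open and the curves are nowhere dense, $h$ is injective.
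\end{proof}

We can now settle the conjecture. The radial mapping $\cosh s\,e^{i\theta}$ has $\mu=0$, and among solutions with this property its target turns out to be the thickest.

\begin{theorem}\label{reverse}
If a normalized solution has $\mu=0$, then $\Mod\Omega_*\le\log\cosh T$, with equality only if $\omega\equiv s$. For every $T>0$ there is an energy-minimal diffeomorphism of $\A_T$ onto a domain $\Omega_*$ which is bounded by two analytic convex curves and satisfies $\Mod\Omega_*<\log\cosh T$.
\end{theorem}

\begin{proof}
The function $\tanh$ is strictly concave on $(0,\infty)$. So \eqref{two}, \eqref{mean} and Jensen's inequality give
\[
\Mod\Omega_*\le\int_0^T\av{\tanh\omega}\,ds\le\int_0^T\tanh s\,ds=\log\cosh T,
\]
with equality only if $\omega\equiv s$. Now take
\[
g=\exp(\zeta+\varepsilon\sinh2\zeta),\qquad 0<2\varepsilon\cosh2T<1 .
\]
Then $\omega=s+\varepsilon\sinh2s\cos2\theta$, and $\varphi_\theta=\omega_s>0$ on $\overline{\A_T}$. In particular $\omega>0$ for $s>0$. Lemmas~\ref{inj} and~\ref{minimal} apply, $\mu=0$, and $\omega\not\equiv s$.
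\end{proof}

\section{The main result}

Let $\mathcal S$ be the class of univalent holomorphic functions in the unit disk with $f(0)=0$ and $f'(0)=1$. For $t>0$ let $\beta(t)$ be the infimum of the numbers $\gamma>0$ for which
\[
\sup_{f\in\mathcal S}\av{|f'(re^{i\theta})|^{-t}}=O\big((1-r)^{-\gamma}\big),\qquad r\to1 .
\]
This is the universal integral means spectrum at $-t$. The Koebe function shows that $\beta(2)\ge1$. In one of its standard forms, Brennan's conjecture \cite{Br} is the statement $\beta(2)=1$; see \cite{Be,CM}. We do not assume it.

\begin{theorem}\label{main}
Put $\Delta(T)=\log\cosh T-\Phi(T)$. There are absolute constants $C,T_0>0$ for which the following statements hold.

a) For $0<T\le T_0$,
\begin{equation}\label{small}
C^{-1}T^{-1/2}e^{-\pi^2/T}\le\Phi(T)\le C\,T^{-1/2}e^{-\pi^2/T}.
\end{equation}

b) If $0<t<2$ and $\beta(t)<1$, then $\Delta(T)=O(e^{-tT})$ as $T\to\infty$.

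c) For all large $T$ we have $\Delta(T)\ge C^{-1}Te^{-2T}$. If $\Delta(T)=O(e^{-tT})$ for some $t\in(0,2)$, then $\beta(2)\le3-t$.
\end{theorem}

The distortion estimate $|f'(z)|\ge(1-|z|)/8$ gives $\beta(t)\le t$, so b) applies to every $t<1$. Combined with Pommerenke's bound $\beta(1)\le0.601$ \cite[Ch.~8]{P}, the same estimate shows that b) applies to every $t<1.399$.

\begin{corollary}
We have $\Phi(T)=T-\log2+o(1)$ as $T\to\infty$. Brennan's conjecture is equivalent to
\[
\lim_{T\to\infty}\frac1T\log\big(\log\cosh T-\Phi(T)\big)=-2 .
\]
\end{corollary}

\begin{proof}
If $\beta(2)=1$, H\"older's inequality gives $\beta(t)\le t/2<1$ for $t<2$. Both assertions now follow from b) and c).
\end{proof}

\begin{remark}
\leavevmode
\begin{itemize}
\item For $f=h^{-1}$ we have $\mathscr E[h]=\int_{\Omega_*}\|Df\|^2/J_f$. So $\Phi$ is also the optimal bound for diffeomorphisms of smallest mean distortion.
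\item Since $\log\cosh T=T-\log2+O(e^{-2T})$, part c) shows that even the weaker inequality $\Mod\Omega_*\ge\Mod\Omega-\log2$ is false.
\item We do not determine the value of $\Phi(T)$ for any given $T$.
\end{itemize}
\end{remark}

The proof of b) needs a compactness lemma.

\begin{lemma}\label{compact}
Let $U\subset\C$ be a domain and $z_0\in U$. Let $h_j$ be injective mappings of the form \eqref{rep} in $U$, with $\omega_j(z_0)\to\infty$. Then a subsequence of $g_j/g_j(z_0)$ converges locally uniformly to $f'$, where $f$ is holomorphic and univalent in $U$.
\end{lemma}

\begin{proof}
By Harnack's inequality, $\omega_j\to\infty$ locally uniformly. So the dilatation $\coth\omega_j$ of $h_j$ tends to $1$ locally uniformly. Compose $h_j$ with a similarity so that two fixed points of $U$ go to $0$ and $1$. By the compactness of quasiconformal embeddings normalized in this way \cite[Ch.~II]{LV}, a subsequence converges locally uniformly to a conformal embedding. The mappings are harmonic, so their derivatives converge as well. The quotient $g_j/g_j(z_0)$ is not affected by the similarity.
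\end{proof}

\section{Proof of Theorem \ref{main}}

From now on $c$ and $C$ denote positive constants which may change from line to line. They are absolute, except that they may depend on $t$ where $t$ occurs.

\medskip
\noindent$\clubsuit$ \textbf{Proof of the lower bound in a).}
Let $h$ be a normalized solution. Dilate both the cylinder and the target by $\pi/T$. Then \eqref{rep}, \eqref{frame} and \eqref{cap} remain valid, with
\[
0<s<\pi,\qquad\theta\in\R/\ell\Z,\qquad\ell=2\pi^2/T .
\]
We assume that $\ell$ is large. The function $\log g$ maps the covering strip into the right half-plane, so the Schwarz--Pick lemma gives $|\nabla\omega|=|\nabla\varphi|\le\omega/\sin s$. Put $m(\theta)=\omega(\pi/2+i\theta)$. It follows that
\begin{equation}\label{harnack}
|m'|\le m,\qquad|\varphi_\theta(\tfrac\pi2+i\theta)|\le m,\qquad\omega\ge m/3\ \text{ for }|s-\tfrac\pi2|\le\tfrac\pi4 .
\end{equation}
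In \eqref{cap} take a function of $s$ which is linear on $[\pi/4,3\pi/4]$ and constant on either side. Since $\coth x\le1+1/x$, we get
\begin{equation}\label{recip}
\frac1{\Mod\Omega_*}\le C\ell+C\int_0^\ell\frac{d\theta}{m}.
\end{equation}
Call a compact interval $I\subset\R$ \emph{flat} if $m\le1/10$ on $I$ and $\int_Im\le1$.

\smallskip
\noindent$\bullet$ \textbf{The length of a flat interval.}
We claim that every flat interval $I=[\theta_-,\theta_+]$ satisfies
\begin{equation}\label{flat}
|I|\le\ell-\log\ell+C .
\end{equation}
Let $w(\theta)=h(\pi/2+i\theta)$. By \eqref{harnack}, the direction of $w'$ varies by at most $1$ on $I$, and $|w'|\ge1$. Hence $|w(\theta)-w(\theta')|\ge|\theta-\theta'|/2$ on $I$. As $w$ is periodic, $|I|<\ell$. We may assume that $|I|\ge\ell/2$. Then the points $w_\pm=w(\theta_\pm)$ are at least $\ell/4$ apart. Put
\[
V(z)=\log^+\frac{\ell/8}{\max(|z-w_-|,2)}-\log^+\frac{\ell/8}{\max(|z-w_+|,2)},\qquad L=\log\frac\ell{16}.
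\]
Then $|\nabla V|\le1/2$, $\int_\C|\nabla V|^2=4\pi L$ and $\int_\C|\nabla V|^4\le C$. Let $v=V\circ h$, $\kappa=|\nabla V|\circ h$ and $\lambda=(\kappa^2+\kappa^4)/4$. Since $h$ is injective, the free Lagrangian $\lambda J_h$ satisfies
\begin{equation}\label{free}
\int\lambda J_h\le\pi L+C .
\end{equation}
By \eqref{frame}, $|\nabla v|^2\le\kappa^2\cosh^2\omega\le\kappa^2(1+J_h)$. In particular $v\in W^{1,2}$. The inequality between the arithmetic and geometric means gives
\begin{equation}\label{point}
|\nabla v|\le\lambda(1+J_h)+\frac1{1+\kappa^2}\le1+\lambda J_h .
\end{equation}

Let $Q_+$, $Q_0$, $Q_-$ be the parts of the cylinder in which $\theta$ belongs to $(\theta_+-1,\theta_+)$, $(\theta_+,\theta_-+\ell)$, $(\theta_-+\ell,\theta_-+\ell+1)$, respectively. They are disjoint. Since $|w'|<2$ on $I$, we have $v=\mp L$ on the segment $s=\pi/2$ of $Q_\pm$. The Poincar\'e and trace inequalities on these rectangles of fixed size yield
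\[
\Big|\int_0^\pi\big(v(s+i\theta_\pm)\pm L\big)\,ds\Big|\le C\|\nabla v\|_{L^2(Q_\pm)}\le C+\int_{Q_\pm}\lambda J_h .
\]
Integrate $v_\theta$ over $Q_0$ and use \eqref{point} and \eqref{free}. We obtain
\[
2\pi L\le C+|Q_0|+\int\lambda J_h\le C+\pi(\ell-|I|)+\pi L ,
\]
which is \eqref{flat}.

\smallskip
\noindent$\bullet$ \textbf{The integral of $1/m$.}
Define $\varrho$ by $10m=e^{-\varrho}$. Where $\varrho(\theta)>0$, let $I(\theta)=[\theta-\varrho(\theta),\theta+\varrho(\theta)]$. By \eqref{harnack}, $m\le1/10$ on $I(\theta)$ and $\int_{I(\theta)}m\le1/5$. Let $\theta_0$ be a maximum point of $\varrho$, and put
\[
X=\{\theta:\ |\theta-\theta_0|\le\ell/2,\ \varrho(\theta)\ge\ell/4\}.
\]
Suppose that this compact set is not empty. Each $I(\theta)$ with $\theta\in X$ meets $I(\theta_0)$. So the union $I$ of these intervals is an interval covered by three of them, and is therefore flat. On $X$ we have $\varrho(\theta)\le\dist(\theta,\partial I)$, and hence $\int_X m^{-1}\le20e^{|I|/2}$. Whether or not $X$ is empty, \eqref{flat} now gives
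\[
\int_0^\ell\frac{d\theta}m\le10\ell e^{\ell/4}+C\ell^{-1/2}e^{\ell/2}.
\]
Since $\ell/2=\pi^2/T$, the lower bound follows from \eqref{recip}.

\medskip
\noindent$\clubsuit$ \textbf{Proof of the upper bound in a).}
We start from the field of a parallel plate capacitor and apply the shear construction of Clunie and Sheil-Small \cite{CS}. Write $z=x+iy$. Let $a$ be large and $|b-a|\le N$, where $N$ is an absolute constant chosen below. Put
\[
K=[-b,b]+\tfrac{i\pi}2,\qquad K'=\big([-a,a]-\tfrac{i\pi}2\big)\cup\{iy:y\le-\tfrac\pi2\},\qquad G=\C\setminus(K\cup K').
\]
Let $v$ be the bounded harmonic function in $G$ with values $\pi/2$ on $K$ and $-\pi/2$ on $K'$. It is even in $x$ and tends to $-\pi/2$ at infinity. Let $q=v_y+iv_x$. The primitive $\xi$ of $q$ with $\im\xi=v$ maps $G$ conformally onto $\{|\im\xi|<\pi/2\}/\ell\Z$. Thus $q\ne0$ in $G$, and
\[
\pi\ell=\int_G|\nabla v|^2,\qquad\Mod G=2\pi^2/\ell .
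\]

\smallskip
\noindent$\bullet$ \textbf{The modulus of $G$.}
We show that
\begin{equation}\label{ell}
\ell\le2a+\log a+C .
\end{equation}
Fix a bounded function $A$ on $\C\setminus[-1,1]$ with the following properties. Near $\pm1$ it equals $\frac12\arg\frac{z-1}{z+1}$. Away from these points it is Lipschitz up to each side of the slit. It equals $\pi/2$ on the upper side of the slit, and $-\pi/2$ on the lower side, on the negative imaginary axis and for $|z|\ge3$. Then
\[
\int_{\{|z\pm1|>\varepsilon\}}|\nabla A|^2=\pi\log\frac1\varepsilon+O(1).
\]
Let $a'=a+N$ and let $\hat y$ be $y$ truncated at $\pm\pi/2$. Take the function equal to $y$ in $[-a',a']\times[-\pi/2,\pi/2]$ and to $A((z-i\hat y)/a')$ elsewhere. Replace it by $\hat y$ in the disks $|z\pm a'|<3$, and interpolate with a fixed cutoff in $3<|z\pm a'|<4$. The result has the boundary values of $v$, and its Dirichlet integral is at most $2\pi a'+\pi\log a'+C$. This proves \eqref{ell}.

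\smallskip
\noindent$\bullet$ \textbf{The choice of $b$.}
Between the plates we have
\[
v-y=\sum_{n\ge1}c_n\cosh nx\,\sin n(y+\tfrac\pi2),\qquad|c_n|\le Ce^{-n(a-N)} .
\]
We arrange that $c_1=0$. First let $b=a+N$, with $N\ge3$, and consider $v-y$ in the rectangle $|x|<b$, $|y|<\pi/2$. It is nonnegative on the horizontal sides and at least $-\pi$ on the vertical sides. On $[a+1,a+2]-i\pi/2$ it is at least $c$. Indeed, $v+\pi/2$ dominates the harmonic measure of the top side of the rectangle $(a,a+3)\times(-\pi,\pi/2)\subset G$. The usual estimates for harmonic measure in a strip give
\[
v(iy)-y\ge(ce^{-a}-Ce^{-a-N})\cos y ,
\]
with $c$ and $C$ independent of $N$. So $c_1>0$ if $N$ is large enough. Exchanging the roles of the plates, we get $c_1<0$ for $b=a-N$. Since $v$ depends continuously on $b$, some intermediate $b$ gives $c_1=0$. For this $b$,
\begin{equation}\label{neck}
|q-1|\le Ce^{-2a}\qquad\text{for }|x|\le1,\ |y|<\pi/2 .
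\end{equation}

\smallskip
\noindent$\bullet$ \textbf{The range of $q$.}
The boundary of the simply connected domain $G_+=G\cap\{x>0\}$ consists of four arcs:
\begin{itemize}
\item[$\Gamma_0$:] the two facing sides of the plates and the segment $[-i\pi/2,i\pi/2]$;
\item[$\Gamma_1$:] the upper side of $K$ and the half-axis above it;
\item[$\Gamma_2$:] the lower side of the lower plate;
\item[$\Gamma_3$:] the vertical ray in $K'$.
\end{itemize}
By symmetry and Hopf's lemma, $q>0$ on $\Gamma_0$, $q<0$ on $\Gamma_1\cup\Gamma_2$, and $q/i>0$ on $\Gamma_3$. At the endpoints of these arcs we straighten the boundary by a power mapping and reflect. This shows that $q$ is asymptotic to a nonzero multiple of $(z-z_j)^{-1/2}$ at each of the two tips $z_j$, of $z+i\pi/2$ at the corner between $\Gamma_2$ and $\Gamma_3$, and of $z^{-3/2}$ at infinity. Consequently a branch of $\log q$ has imaginary part $0,-\pi,\pi,\pi/2$ on $\Gamma_0,\Gamma_1,\Gamma_2,\Gamma_3$, respectively. Its real part tends to $+\infty$ at the tips and to $-\infty$ at the other two endpoints.

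We apply the argument principle, counting the crossings of a horizontal ray directed to the right. Each value $W$ with $|\im W|<\pi$ and $\im W\ne0,\pi/2$ is taken once, and no value with $|\im W|>\pi$ is taken. Since $\log q$ is open, it maps $G_+$ conformally onto the strip $|\im W|<\pi$ with two horizontal slits. One of the slits is the image $[W_0,\infty)$ of $\Gamma_0$. As $z$ runs along $\Gamma_0$ from the upper tip to the lower tip, $\log q$ runs along the lower edge of this slit to $W_0$ and returns along the upper edge.

Define $p>0$ by
\[
1/p=(1+e^{-2a})\max_{|y|\le\pi/2}q(iy).
\]
Then $1/p>e^{W_0}$, and $p=1+O(e^{-2a})$ by \eqref{neck}. On the half-axis above $K$, reflection across $K$ and the interior gradient estimate give $|q|\le C/a$. Together with $q(-\bar z)=\overline{q(z)}$, these facts show that $pq$ takes no real value of modulus at least $1$ in $G$. Hence
\[
k=\sqrt{1-p^2q^2},\qquad\re k>0,
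\]
is holomorphic in $G$.

The set on $\Gamma_0$ where $pq>1$ consists of two arcs ending at the tips. They do not meet the imaginary axis, so one lies on each plate. As we approach the upper arc, $\arg q$ tends to $0$ from below. As we approach the lower arc, it tends to $0$ from above. On the rest of $\Gamma_0$ the function $k$ is real. Recall also that $|\arg q|<\pi$ in $G_+$, and note that $\im k$ has the sign of $-\im q^2$. We conclude that, on both plates,
\begin{equation}\label{sign}
\im k_+\le0\le\im k_-\qquad(x>0),
\end{equation}
where $k_+$ and $k_-$ are the boundary values from above and from below.

\smallskip
\noindent$\bullet$ \textbf{The mapping.}
The closed form $\im(k\,dz)=\im k\,dx+\re k\,dy$ is invariant under $z\mapsto-\bar z$. So its period vanishes, and it has a primitive $Y$ in $G$. Put
\[
h=x+iY .
\]
This mapping is harmonic, $J_h=\re k>0$, and
\begin{equation}\label{hopf}
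h_z\overline{h_{\bar z}}\,dz^2=\tfrac14(1-k^2)\,dz^2=\tfrac14p^2\,d\xi^2 .
\end{equation}
The function $Y$ is strictly increasing on each vertical segment in $G$. It is continuous at the tips, where $k=O(|z-z_j|^{-1/2})$. Its upward jump across a plate at an abscissa $x\ge0$ is therefore the integral of $\im k_--\im k_+$ from $x$ to the tip. By \eqref{sign} this jump is nonnegative. Since $Y$ is even in $x$, it follows that $h$ is injective.

Given a small $T$, choose
\[
a=\frac{\pi^2}T-\frac12\log\frac1T-C_1 .
\]
By \eqref{ell}, $\Mod G>T$ if the constant $C_1$ is large enough. So for some $v_0<\pi/2$ the ring $G'=\{|v|<v_0\}$ has modulus $T$. It is relatively compact in $G$, and thus $\Omega_*=h(G')$ is bounded. In the coordinate $\zeta=(2\pi/\ell)(v_0+i\xi)$ the ring $G'$ becomes $\A_T$, and \eqref{hopf} is a negative multiple of $d\zeta^2$. So a constant multiple of $h$ is a normalized solution, and $h$ is energy-minimal by Lemma~\ref{minimal}.

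By \eqref{neck}, $|k|\le Ce^{-a}$ for $|x|\le1$ and $|y|<\pi/2$. Hence, for every $x\in[-1,1]$, the boundary components of $\Omega_*$ are joined by a vertical segment with abscissa $x$ and length at most $Ce^{-a}$. It follows that
\[
\Mod\Omega_*\le Ce^{-a}\le C\,T^{-1/2}e^{-\pi^2/T}.
\]
This completes the proof of \eqref{small}.

\medskip
\noindent$\clubsuit$ \textbf{Proof of b).}
Let $h$ be a normalized solution with $T$ large. Put $d=2\pi/7$ and $T_1=T-d$. We estimate separately the images of $\A_{T_1}$ and of $\Sigma=\{T_1<s<T\}$.

\smallskip
\noindent$\bullet$ \textbf{The inner part.}
By \eqref{mean} and Harnack's inequality, $\omega\ge cT$ on the circle $s=T_1$. Apply Lemma~\ref{compact} in disks of radius $1/2$ centered on this circle. Bieberbach's bound for $f''/f'$ shows that $|\nabla\omega|\le C$ on the circle once $T$ is large. Hence
\begin{equation}\label{osc}
\omega(T_1+i\theta)=T_1+\mu+\eta(\theta),\qquad\av\eta=0,\quad|\eta|\le C .
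\end{equation}
Extend $\eta$ harmonically to $\A_{T_1}$ with zero values on $s=0$. Its means vanish, and $\omega\ge s+\eta$ by the maximum principle. Moreover,
\[
|\eta|\le C\frac{\sinh s}{\sinh T_1}\le\min\{s/2,C\}.
\]
The first inequality follows from the Fourier series of $\eta$ for $s\le T_1-1$, and from the maximum principle for $s\ge T_1-1$. Between $s$ and $s+\eta$ the second derivative of $\coth$ is at most $C\coth s/\sinh^2s$. By Taylor's formula,
\[
\av{\coth\omega}\le\av{\coth(s+\eta)}\le(1+Ce^{-2T})\coth s .
\]
Now \eqref{two} gives
\begin{equation}\label{inner}
\Mod h(\A_{T_1})\ge\log\cosh T_1-CTe^{-2T}.
\end{equation}

\smallskip
\noindent$\bullet$ \textbf{The outer part.}
We use a stopping time argument of a kind familiar from the study of harmonic measure. Let $\delta=T-s$, and let $N$ be a large integer. For a closed arc $I$ of the $\theta$-circle with $|I|\le d$, let $\zeta_I$ be the point with $\delta=|I|$ over the midpoint of $I$, and put
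\begin{gather*}
Q_I=\{\theta\in I,\ 0<\delta\le|I|\},\qquad P_I=Q_I\cap\{\delta\ge|I|/N\},\\
U_I=\{\theta\in2I,\ 0<\delta<2|I|\}.
\end{gather*}
Here $2I$ is the concentric open arc of double length. The \emph{children} of $I$ are the $N$ equal arcs $I'$ into which it divides.

Rescale so that $|I|=1$, and let $f$ be univalent in the square $U_I$ with $f'(\zeta_I)=1$. A conformal mapping of $U_I$ onto the disk extends conformally across the side $\delta=0$. So, for a fixed $\gamma\in(\beta(t),1)$, the integral of $|f'|^{-t}$ over $Q_I\cap\{\delta<2/N\}$ is at most $CN^{\gamma-1}$. This set contains the disjoint disks of radius $1/(2N)$ about the points $\zeta_{I'}$. By subharmonicity,
\[
\sum_{I'}|I'|^2|f'(\zeta_{I'})|^{-t}\le CN^{\gamma-1}.
\]
Fix $N$ so that the right side is at most $1/4$. By the distortion theorem, $\log|f'|$ is bounded on $P_I$ independently of $f$.

The form \eqref{rep} is preserved when source and target are dilated by the same factor. Therefore Lemma~\ref{compact} provides a number $\omega_0=\omega_0(t)$ such that $\omega(\zeta_I)\ge\omega_0$ implies
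\begin{equation}\label{step}
\begin{gathered}
\omega\ge\max\{1,\omega(\zeta_I)-C\}\quad\text{on }P_I,\\
\sum_{I'}|I'|^2e^{-t\omega(\zeta_{I'})}\le\tfrac12|I|^2e^{-t\omega(\zeta_I)} .
\end{gathered}
\end{equation}

Divide the circle into seven arcs of length $d$. If an arc has $\omega(\zeta_I)\ge\omega_0$, pass to its children; otherwise stop at it. By \eqref{osc} and \eqref{step}, the sum of $|I|^2e^{-t\omega(\zeta_I)}$ over all the arcs that arise is at most $Ce^{-tT}$. Let $E$ be the union of the boxes $Q_I$ of the stopped arcs. The set $\Sigma\setminus E$ is covered by the sets $P_I$ of the other arcs. Since $\coth\omega-1\le Ce^{-t\omega}$ for $\omega\ge1$, we obtain
\begin{equation}\label{bad}
\sum_{I\text{ stopped}}|I|^2\le Ce^{-tT},\qquad\int_{\Sigma\setminus E}(\coth\omega-1)\le Ce^{-tT}.
\end{equation}

Let $u=\min\{\delta,2\dist(\cdot,E)\}$. Then $|\nabla u|\le2$, and $\nabla u=0$ almost everywhere on $E$. A point at which $u\ne\delta$ lies within distance $|I|$ of some stopped box $Q_I$. By \eqref{bad}, such points form a set of area at most $Ce^{-tT}$, and for large $T$ none of them lies on $s=T_1$. So \eqref{cap} gives
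\[
\frac{2\pi d^2}{\Mod h(\Sigma)}\le\int_\Sigma|\nabla u|^2+4\int_{\Sigma\setminus E}(\coth\omega-1)\le2\pi d+Ce^{-tT}.
\]
Hence $\Mod h(\Sigma)\ge d-Ce^{-tT}$. By the superadditivity of the modulus and \eqref{inner},
\[
\Mod\Omega_*\ge\log\cosh T_1+d-Ce^{-tT}\ge\log\cosh T-Ce^{-tT}.
\]
Since $\Delta(T)>0$ by Theorem~\ref{reverse}, this proves b).

\medskip
\noindent$\clubsuit$ \textbf{Proof of c).}
Let $f_0\in\mathcal S$, and let $f(z)=\sqrt{f_0(z^2)}$ be the associated odd function in $\mathcal S$. Since $|f_0(w)|\ge|w|/4$,
\begin{equation}\label{odd}
|f'(z)|^{-2}\ge\tfrac14|f_0'(z^2)|^{-2}.
\end{equation}
For large $T$ put
\[
r=1-16e^{-T},\qquad\mu=C_2e^{-2T},\qquad g(\zeta)=e^{\zeta+\mu}f'(re^{\zeta-T}).
\]
Then $g(\zeta+i\pi)=-g(\zeta)$ and $\av\omega=s+\mu$. Near the origin $\log f'(z)=O(|z|^2)$, uniformly in $f_0$. So, for a suitable absolute constant $C_2$, we have $|g|>1$ and $\varphi_\theta>0$ on $s=0$. On $s=T$ we have $|g|\ge e^T(1-r)/8=2$. As $g$ has no zeros, $|g|>1$ in $\A_T$.

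We check that the mapping $h$ given by \eqref{rep} is injective on $s=T$. Goluzin's inequality \cite[Ch.~4]{D} and the growth theorem give
\[
\Big|\frac{f(z_1)-f(z_2)}{z_1-z_2}\Big|\ge\frac{1-r^2}{r^2}|f(z_1)f(z_2)|\ge\frac{1-r}8,\qquad|z_1|=|z_2|=r .
\]
A primitive of $g$ is $r^{-1}e^{T+\mu}f(re^{\zeta-T})$. On an arc of the circle $s=T$ of length $\alpha\le\pi$ we therefore have
\[
\Big|\int g\,d\zeta\Big|\ge\frac{4\alpha}\pi,\qquad\Big|\int g^{-1}d\zeta\Big|\le\frac\alpha2 .
\]
So $h$ takes different values at the ends of the arc. By Lemma~\ref{inj}, $h$ is a normalized solution.

Since $\int_0^\infty(\tanh(s+\mu)-\tanh s)\,ds\le\mu$, the upper bound in \eqref{two} gives
\[
\Delta(T)\ge-\mu+\int_0^T\big(\tanh(s+\mu)-\av{\tanh\omega}\big)\,ds .
\]
The integrand is nonnegative by Jensen's inequality, so we may keep only the range $T-1<s<T$. There we use $\tanh(s+\mu)\ge1-2e^{-2s}$, $1-\tanh\omega\ge e^{-2\omega}$ and \eqref{odd}. With $M(\varrho)=\av{|f_0'(\varrho e^{i\theta})|^{-2}}$, the result is
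\begin{equation}\label{last}
e^{2T}\Delta(T)\ge c\int_0^1M(r^2e^{-2\delta})\,d\delta-C .
\end{equation}

For the Koebe function, $M(\varrho)\ge c/(1-\varrho)$, and the integral in \eqref{last} is at least $cT$. This proves the first assertion of c).

Finally, suppose that $\Delta(T)=O(e^{-tT})$. The function $M$ is increasing, so we may restrict the integral in \eqref{last} to $0<\delta<e^{-T}$ and obtain
\[
M(\varrho_T)=O\big(e^{(3-t)T}\big),\qquad\varrho_T=r^2\exp(-2e^{-T}),
\]
uniformly in $f_0\in\mathcal S$. The numbers $\varrho_T$ fill an interval ending at $1$, and $1-\varrho_T\asymp e^{-T}$. Hence $\beta(2)\le3-t$. \qed

\end{document}
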